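\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\Af}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ext}{\operatorname{Ext}}
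\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{R\mathcal{H}om}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\awt}{\operatorname{abs}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Norm}[1]{\left\lVert #1\right\rVert^2}

\title[A categorification of GW/$\mathrm{DT}_4$ correspondence]{A categorification of GW/$\mathbf{DT}_4$ correspondence on local projective plane, and a vanishing theorem for local del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao identified the primary $\DT_4$ invariants of one dimensional stable sheaves on $\Tot_{\PP^2}(\OO(-1)\oplus\OO(-2))$ with the genus zero Gopakumar--Vafa type invariants $n_{0,d}$. These $\DT_4$ invariants are alternating sums of dimensions of coherent cohomology groups attached to the twisted virtual structure sheaf. We compute the individual groups. For every degree $d$ and every Euler characteristic prime to $d$, exactly one of them is nonzero, and its dimension is $|n_{0,d}|$. We also find all multiples of the primary insertion for which no cancellation occurs. The concentration in a single group is proved more generally for local del Pezzo surfaces, including the non-toric ones.
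\end{abstract}

\maketitle

\subsection{Background}
Klemm--Pandharipande \cite{KP} extracted Gopakumar--Vafa type invariants from the Gromov--Witten theory of Calabi--Yau 4-folds. Cao--Maulik--Toda \cite{CMT} conjectured that in genus zero these are the primary $\DT_4$ invariants of one dimensional stable sheaves. The parallel conjecture for stable pairs on projective 4-folds is now a theorem of Karpov--Thimm \cite{KT}. For the local projective plane
\[
X=\Tot_{\PP^2}\bigl(\OO(-1)\oplus\OO(-2)\bigr),
\]
the conjecture of \cite{CMT} was proved by Cao \cite[Thm.~0.1]{Cao2}. For sheaves of degree $d$ and Euler characteristic one, he showed that
\begin{equation}\label{eq:Cao}
\langle\tau_0(\pt)\rangle^{\DT_4}_{d}=n_{0,d}=\frac1{2d^2}\sum_{r\mid d}\mu(r)(-1)^{d/r}\binom{2d/r}{d/r}.
\end{equation}
Here $\pt$ is the pullback of the point class of $\PP^2$ and $\mu$ is the M\"obius function.

One would like Gopakumar--Vafa invariants to be dimensions of vector spaces. On Calabi--Yau 3-folds the candidates come from vanishing cycles \cite{MT}, a construction which does not carry over to 4-folds (see the introduction of \cite{CT}). For local surfaces there is a coherent substitute. Let $M$ be the moduli space of stable sheaves on $X$ of degree $d$ and Euler characteristic $\chi$, with $\gcd(d,\chi)=1$. It is smooth and projective of dimension $d^2+1$. Its obstruction bundle is $V\oplus V^\vee$, where $V$ has rank $d^2$ and fibers $\Ext^1_{\PP^2}(F,F(-1))$. The insertion $\tau_0(\pt)$ is the first Chern class of the line bundle $\cL=\sigma^*\OO(1)$, where $\sigma\colon M\to|\OO_{\PP^2}(d)|$ is the support map. Up to sign, the twisted virtual structure sheaf of Oh--Thomas \cite{OT} is the class $\sum_p(-1)^p\Lambda^pV^\vee\otimes\cL^{-d}$ of the spinor bundle of $V\oplus V^\vee$ twisted by $K_M^{1/2}$. We therefore consider
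\[
\cH^{p,q}(k):=H^q\bigl(M,\Lambda^pV^\vee\otimes\cL^{k-d}\bigr),\qquad 0\leqslant p\leqslant d^2,\quad 0\leqslant q\leqslant d^2+1,\quad k\in\ZZ.
\]
By Riemann--Roch,
\begin{equation}\label{eq:introRR}
\sum_{p,q}(-1)^{p+q}\dim\cH^{p,q}(k)=-k\,\langle\tau_0(\pt)\rangle^{\DT_4}_{d,\chi}.
\end{equation}
So \eqref{eq:Cao} determines an alternating sum over these $(d^2+1)(d^2+2)$ groups, in the case $\chi=1$.

\subsection{Main result}
Our first theorem determines each term of the sum.

\begin{theorem}\label{thm:P2}
Let $d\geqslant1$, let $\chi$ be any integer prime to $d$, and put $g=(d-1)(d-2)/2$.
\begin{enumerate}
\item $\cH^{p,q}(0)=0$ for all $p,q$.
\item $\cH^{p,q}(1)=0$ unless $(p,q)=(g+d-1,g)$. The remaining group is a trivial $\SL_3$-module, and
\[
\dim\cH^{g+d-1,\,g}(1)=|n_{0,d}|=\frac1{2d^2}\sum_{r\mid d}\mu(r)(-1)^{d+d/r}\binom{2d/r}{d/r}.
\]
\item If $|k|\geqslant2$, there are nonzero groups $\cH^{p,q}(k)$ both with $p+q$ even and with $p+q$ odd.
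\end{enumerate}
\end{theorem}

The case $k=-1$ is Serre dual to $k=1$. Hence the sum \eqref{eq:introRR} is free of cancellation if and only if $|k|\leqslant1$. Taking the alternating sum in (2) gives back \eqref{eq:Cao}, now for every $\chi$ prime to $d$.

The vanishing is not special to $\PP^2$. Let $S$ be a del Pezzo surface and write $-K_S\sim D_1+D_2$, where $D_1,D_2$ are smooth rational curves with $D_i^2\geqslant0$. This is possible exactly when $K_S^2\geqslant4$. The resulting Calabi--Yau 4-folds
\begin{equation}\label{eq:X}
X=\Tot_S\bigl(\OO(-D_1)\oplus\OO(-D_2)\bigr)
\end{equation}
are, up to deformation, those attached in \cite{BBvG} to smooth nef Looijenga pairs with two components. The groups $\cH^{p,q}(k)$ for \eqref{eq:X} are defined in \S\ref{sec:def}.

\begin{theorem}\label{thm:dP}
Let $S,D_1,D_2$ be as above. Let $\beta$ be an effective class of arithmetic genus $g$ with $d_i:=\beta\cdot D_i>0$ for $i=1,2$. Let $A$ be any polarization, and $\chi$ any integer prime to $A\cdot\beta$. Then $\cH^{p,q}(0)=0$ for all $p,q$, and $\cH^{p,q}(1)=0$ unless $(p,q)=(g+d_1-1,g)$. Moreover
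\[
\langle\tau_0(\pt)\rangle^{\DT_4}_{\beta,\chi}=(-1)^{K_S\cdot\beta}\dim\cH^{g+d_1-1,\,g}(1).
\]
\end{theorem}

This includes the del Pezzo surfaces of degrees four and five, which have no torus action. For $S\neq\PP^2$ we identify the dimension with the $\DT_4$ invariant, and with a number of irreducible components (Theorem \ref{thm:conical}), but we do not compare it with Gromov--Witten theory. We do not treat the descendent insertions of \cite{CT,Cao2}.

\subsection{Outline of the proof}
Torus localization only computes alternating sums. We replace it by the equivariant holomorphic Morse inequalities, which bound the weights of each cohomology group.

Suppose first that $D_1$ and $D_2$ are tangent at the attracting fixed point of a $\CC^*$-action which preserves both curves. For $k=0,1$, restriction of sheaves to $D_1$ turns the weight bounds into sums of nonnegative integers $c(c\pm k)$. This kills all groups when $k=0$, and leaves a single weight when $k=1$ (Proposition \ref{prop:weight}). Restriction to $D_2$ gives a second formula for that weight, and comparing the two determines $p$ (Proposition \ref{prop:p}). The fixed components which survive correspond to the $g$-dimensional irreducible components of one fiber of the support map. Each of them contributes a line in degree $q=g$.

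For $\PP^2$ these components are counted in \S\ref{sec:P2}. In \S\ref{sec:dP} we degenerate any del Pezzo surface as above to a surface with such a $\CC^*$-action, and apply semicontinuity.

\subsection{Related work}
Restriction to a line is the key step of \cite[Lem.~2.1]{Cao2}, where it expresses the number of zero weights at a fixed point through the norms of two Laurent polynomials $P$. We use instead the norms of $P/(1-t)$, which control the sizes of all weights. Confining the weights of an index from both sides is the rigidity argument of Atiyah--Hirzebruch \cite{AH}, brought into $K$-theoretic Donaldson--Thomas theory by Nekrasov--Okounkov \cite{NO}.

For $\PP^2$, the fiber mentioned above is the nilpotent cone of twisted Higgs bundles on $\PP^1$. Its components are classified in \cite[Thm.~6.2]{Hit}, and the sequences labelling them were counted by Reineke \cite[Thm.~7.1]{Re}. For $\chi=1$ they are, up to a shift, the sequences of \cite{Cao2}. We include a short derivation of this known count to keep the paper self-contained.

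\section{$\DT_4$ cohomology of local surfaces}

\subsection{Moduli spaces}
A \emph{nef triple} $(S,D_1,D_2)$ consists of a smooth projective rational surface $S$ over $\CC$ and smooth rational curves $D_1,D_2\subset S$ with $D_i^2\geqslant0$ and $D_1+D_2\sim-K_S$. Adjunction gives $D_1\cdot D_2=2$. Since $H^1(\OO_S)=0$, each $|D_i|$ is base point free. In particular $-K_S$ is nef and big.

Fix an ample class $A$, an effective class $\beta$ with $d_i=\beta\cdot D_i>0$, and an integer $\chi$ prime to $A\cdot\beta$. The arithmetic genus of $\beta$ is
\[
g=1+\tfrac12(\beta^2-d_1-d_2).
\]
Let $M$ be the moduli space of $A$-stable one dimensional sheaves $F$ on $S$ with $c_1(F)=\beta$ and $\chi(F)=\chi$. It is projective and has a universal sheaf $\FF$ on $M\times S$ \cite[Ch.~4]{HL}. Let $\pi\colon M\times S\to M$ be the projection and $\sigma\colon M\to|\beta|$ the Fitting support map. Put
\[
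V_i=\mathcal{E}xt^1_\pi\bigl(\FF,\FF(-D_i)\bigr),\qquad \cL=\sigma^*\OO(1).
\]
As $\det\FF$ is the line bundle of the Fitting support, we have $\cL\cong\det\FF|_{M\times z}$ for every $z\in S$.

\begin{lemma}\label{lem:smooth}
We have $\Ext^2(F,F')=0$ for all $F,F'\in M$, and $M$ is smooth of pure dimension $\beta^2+1$ (or empty). Each $V_i$ is a vector bundle of rank $\beta^2$, with $\RHom_\pi(\FF,\FF(-D_i))=V_i[-1]$, and $V_2\cong V_1^\vee$.
\end{lemma}

\begin{proof}
Let $D$ be one of $D_1$, $D_2$, $D_1+D_2$. A general section of $\OO(D)$ gives an injection $F'(-D)\to F'$, which is not surjective because $\beta\cdot D>0$. Every nonzero map $F\to F'$ is an isomorphism, so $\Hom(F,F'(-D))=0$. All claims now follow from Serre duality and from $\chi(F,F'\otimes L)=-\beta^2$ for line bundles $L$.
\end{proof}

\begin{lemma}\label{lem:det}
(a) $K_M\cong\cL^{-d_1-d_2}$ and $\det V_1\cong\cL^{d_2-d_1}$.

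(b) $H^b(M,\Omega_M^a)=0$ for $a\neq b$.
\end{lemma}

\begin{proof}
Since $S$ is rational, the projective bundle and blow-up formulas allow us to write $[\FF]=\sum_a U_a\boxtimes u_a$ with $U_a\in K(M)$ and $u_a\in K(S)$. Let $v=\sum_a(\rk U_a)u_a$ be the class of $F\in M$.

(a) For $u\in K(S)$ put $\lambda(u)=\det R\pi_*(\FF\otimes u)=\bigotimes_a(\det U_a)^{\chi(u_au)}$. For a line bundle $L$ on $S$, the complex $\RHom_\pi(\FF,\FF\otimes L)$ has class $\sum_{a,b}\chi(u_a^\vee u_bL)\,U_a^\vee U_b$. In its determinant, the exponent of $\det U_b$ is
\[
\chi(v^\vee u_bL)-\chi(u_b^\vee vL)=\chi\bigl(u_b\,v^\vee(L-L^{-1}K_S)\bigr).
\]
Now $v^\vee(L-L^{-1}K_S)=\bigl(\beta\cdot(K_S-2c_1(L))\bigr)[\OO_z]$ and $\lambda(\OO_z)=\cL$. So the determinant is $\cL^{\beta\cdot(K_S-2c_1(L))}$. Take $L=\OO$ and $L=\OO(-D_1)$.

(b) This is the diagonal argument of \cite{Be,Ma}. By Lemma \ref{lem:smooth}, the complex on $M\times M$ with fibers $R\Hom(F,F')$ is represented by a map of vector bundles $E^0\to E^1$ with $\rk E^1-\rk E^0=\beta^2$. This map fails to be injective exactly on the diagonal, which has the expected codimension $\beta^2+1$. By the Thom--Porteous formula, $c_{\beta^2+1}(E^1-E^0)$ is a positive combination of the components of the diagonal, so it acts invertibly on $H^*(M,\QQ)$. Its K\"unneth factors are algebraic, because $E^1-E^0$ is a combination of the classes $U_a^\vee\boxtimes U_b$. Hence $H^*(M,\QQ)$ is spanned by algebraic classes.
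\end{proof}

\subsection{$\DT_4$ invariants and cohomology groups}\label{sec:def}
Define $X$ by \eqref{eq:X}. The sections of the $\OO(D_i)$ are functions on $X$ which generate the ideal of $S$. They act by scalars on a stable sheaf of class $\beta$, and these scalars vanish since $d_i>0$. So, as in \cite[Prop.~3.1]{CMT}, $M$ is also the moduli space of stable sheaves on $X$, with obstruction bundle $V_1\oplus V_2$. Write $V=V_1$. The orientation of \cite[Eqn.~(0.1)]{Cao1} for the 3-fold $\Tot_S\OO(-D_1)$, which is the one used in \cite{Cao2}, gives
\[
\langle\tau_0(\pt)\rangle^{\DT_4}_{\beta,\chi}=(-1)^{d_2-1}\int_Mc_1(\cL)\,e(V).
\]
By Lemma \ref{lem:det}, $\cL^{-d_1}$ is a square root of $K_M\otimes\det V$. The twisted virtual structure sheaf is therefore $\pm\sum_p(-1)^p\Lambda^pV^\vee\otimes\cL^{-d_1}$, and we define
\[
\cH^{p,q}(k):=H^q\bigl(M,\Lambda^pV^\vee\otimes\cL^{k-d_1}\bigr).
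\]

\begin{lemma}\label{lem:RR}
We have $\cH^{p,q}(k)^\vee\cong\cH^{\beta^2-p,\,\beta^2+1-q}(-k)$, and
\[
\sum_{p,q}(-1)^{p+q}\dim\cH^{p,q}(k)=(-1)^{d_2-1}\,k\,\langle\tau_0(\pt)\rangle^{\DT_4}_{\beta,\chi}.
\]
\end{lemma}

\begin{proof}
The first claim is Serre duality. For the second, use $\sum_p(-1)^p\ch\Lambda^pV^\vee=e(V)\td(V)^{-1}$ and $\rk V=\dim M-1$. Riemann--Roch then gives
\[
\int_Me(V)\Bigl(\tfrac12c_1(T_M-V)+(k-d_1)c_1(\cL)\Bigr)=k\int_Mc_1(\cL)\,e(V).\qedhere
\]
\end{proof}

\subsection{Conical triples}
We call a nef triple \emph{conical} if $\CC^*$ acts on $S$, and there is an invariant open subset $\Af^2=\operatorname{Spec}\CC[x,y]$ such that $x$ has weight $1$, $y$ has weight $2$, and
\[
D_1\cap\Af^2=\{y=0\},\qquad D_2\cap\Af^2=\{y=x^2\}.
\]
The substitution $y\mapsto x^2-y$ shows that this notion is symmetric in $D_1,D_2$. The basic example is $\PP^2$ with a line and a conic tangent to it. Let $o\in\Af^2$ be the origin, and $z_i$ the point of $D_i$ outside $\Af^2$. The cotangent line of $D_i$ has weight $1$ at $o$ and weight $-1$ at $z_i$.

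An invariant effective divisor is cut out on $\Af^2$ by a homogeneous polynomial of some weight $m\geqslant0$. It avoids $o$ if and only if $m=0$, and then it avoids $\Af^2$. Suppose that $|\beta|$ contains such a divisor $C_0$. Then $H^0(S,\OO(C_0))$ is a graded subspace of $\CC[x,y]$ containing $1$. So $C_0$ is unique, and all weights of the tangent space of $|\beta|$ at $C_0$ are positive. Put
\[
\Phi=\sigma^{-1}(C_0)\subset M,
\]
with $\Phi=\emptyset$ if there is no such $C_0$. Both main theorems are deduced from the following one.

\begin{theorem}\label{thm:conical}
Let $(S,D_1,D_2)$ be conical. Then $\cH^{p,q}(0)=0$ for all $p,q$, and $\cH^{p,q}(1)=0$ unless $(p,q)=(g+d_1-1,g)$. Moreover $\dim\Phi\leqslant g$, and $\dim\cH^{g+d_1-1,\,g}(1)$ is the number of $g$-dimensional irreducible components of $\Phi$.
\end{theorem}

\section{Proof of Theorem \ref{thm:conical}}

\subsection{Holomorphic Morse inequalities}
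Let $t$ be the character of $\CC^*$ of weight one. For a virtual representation $E=\sum_je_jt^j$ put
\[
\wt E=\sum_jj\,e_j,\qquad \awt E=\sum_j|j|\,e_j,\qquad \Norm E=\sum_je_j^2 .
\]
We write $E_j$, $E^+$, $E^-$, $E^{\leqslant0}$ for the parts of weight $j$, of positive weight, of negative weight and of nonpositive weight. The same notation is used for equivariant bundles on a fixed locus. Note that
\begin{equation}\label{eq:wtpm}
\wt E^\pm=\tfrac12(\wt E\pm\awt E).
\end{equation}

The following inequalities are due to Witten \cite{Wi} for isolated fixed points, and to Wu--Zhang in general. A sheaf theoretic proof is given in \cite{Wu}.

\begin{theorem}[{\cite[Thm.~2.4]{WZ}}]\label{thm:Morse}
Let $\CC^*$ act on a smooth projective variety $Y$, and let $\cE$ be an equivariant vector bundle. For a connected component $B$ of the fixed locus, write $T=T_Y|_B$ and
\[
\cK_B^\pm=\cE|_B\otimes\det T^\pm\otimes\Sym^\bullet\bigl(T^\pm\oplus(T^\mp)^\vee\bigr).
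\]
Then for either sign and every weight $w$, there is a polynomial $R(s)$ with nonnegative coefficients such that
\[
\sum_B\sum_qs^{q+\rk T^\pm}\dim H^q\bigl(B,(\cK_B^\pm)_w\bigr)=\sum_qs^q\dim H^q(Y,\cE)_w+(1+s)R(s).
\]
\end{theorem}

In particular, every weight of $H^q(Y,\cE)$ occurs in some $\cK_B^+$ and also in some $\cK_{B'}^-$.

\subsection{Weights at the fixed components}
Let $(S,D_1,D_2)$ be conical. The universal sheaf admits an equivariant structure. Indeed, its pullbacks under the action and the projection $\CC^*\times M\times S\to M\times S$ differ by an element of $\Pic(\CC^*\times M)=\Pic(M)$, which is trivial as one sees over $1\in\CC^*$. An isomorphism normalized over $1$ satisfies the cocycle condition, because a unit on a connected component of $(\CC^*)^2\times M$ is a constant times a character.

We linearize $\OO(-D_i)$ as a subsheaf of $\OO$, and $\cL$ as $\det\FF|_{M\times o}$. The form $dx\wedge dy/(y(y-x^2))$ has divisor $-D_1-D_2$ and weight $-1$. Hence $K_S\cong t^{-1}\OO(-D_1-D_2)$, and equivariant Serre duality gives
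\begin{equation}\label{eq:dual}
V_2\cong t\,V_1^\vee .
\end{equation}

Let $F\in M$ be a fixed point, and write $T=T_FM$. Let $m\geqslant0$ be the weight of the equation of $\sigma(F)$ on $\Af^2$. Then
\[
\cL|_F=t^{-m},\qquad\text{and}\qquad m=0\iff F\in\Phi .
\]
For a fixed point $z\in S$, let $P_z\in\ZZ[t^{\pm1}]$ be the class of the derived fiber of $F$ at $z$. As $F$ has rank zero, there are $f_0,f_1,f_2\in\ZZ[t^{\pm1}]$ with
\[
P_o=(1-t)f_0,\qquad P_{z_i}=(1-t)f_i\quad(i=1,2).
\]
All these data are constant on each fixed component.

\begin{lemma}\label{lem:norm}
For $i=1,2$ we have $f_0(1)=m$, $f_i(1)=m-d_i$, and at the point $F$,
\[
\wt(T-V_i)=d_i^2-2d_im,\qquad \awt(T-V_i)=\Norm{f_0}+\Norm{f_i}.
\]
\end{lemma}

\begin{proof}
The weight of $\det F=\OO(\sigma(F))$ at $z$ is $\wt P_z$, and $\wt((1-t)f)=-f(1)$. This weight equals $-m$ at $o$. Since $\det F$ has degree $d_i$ on $D_i$, it equals $d_i-m$ at $z_i$. This proves the first claim.

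Let $G$ be the derived restriction of $F$ to $D_i$. As in \cite[Lem.~2.1]{Cao2}, the sequence $0\to\OO(-D_i)\to\OO\to\OO_{D_i}\to0$ and localization on $D_i$ give
\begin{equation}\label{eq:restrict}
T-V_i=1-\chi(F,F)+\chi(F,F(-D_i))=1-\chi_{D_i}(G,G)=1-\frac{P_oP_o^\vee}{1-t}-\frac{P_{z_i}P_{z_i}^\vee}{1-t^{-1}} .
\end{equation}
Therefore
\[
T-V_i=1+(t^{-1}-1)f_0f_0^\vee+(t-1)f_if_i^\vee ,
\]
and $\wt(T-V_i)=f_i(1)^2-f_0(1)^2=d_i^2-2d_im$. If $Q=\sum_jq_jt^j$ satisfies $q_j=q_{-j}$, then
\[
\awt\bigl((t^{\pm1}-1)Q\bigr)=\tfrac12\sum_jq_j\bigl(|j+1|+|j-1|-2|j|\bigr)=q_0 .
\]
For $Q=ff^\vee$ we have $q_0=\Norm f$, which gives the last formula.
\end{proof}

We apply Theorem \ref{thm:Morse} to $\cE=\Lambda^pV_i^\vee\otimes\cL^{k-d_i}$. On a fixed component $B$, the weights of $\Lambda^pV_i^\vee$ lie between $-\wt V_i^+$ and $-\wt V_i^-$. So all weights of $\cK_B^+$ are at least $w_B^+$, and all weights of $\cK_B^-$ are at most $w_B^-$, where
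\[
w_B^\pm:=\wt T^\pm-\wt V_i^\pm-(k-d_i)m .
\]
Let $c$ run over the coefficients of $f_0$ together with those of $f_i$. By \eqref{eq:wtpm} and Lemma \ref{lem:norm}, we have $w_B^\pm=\frac12d_i^2-km\pm\frac12\sum c^2$ and $\sum c=2m-d_i$. Hence
\begin{equation}\label{eq:key}
w_B^\pm=\frac{d_i(d_i-k)}2\pm\frac12\sum_cc\,(c\mp k).
\end{equation}

\begin{proposition}\label{prop:weight}
For $i=1,2$ and all $p,q$, the group $H^q(M,\Lambda^pV_i^\vee\otimes\cL^{-d_i})$ is zero, and $\CC^*$ acts on $H^q(M,\Lambda^pV_i^\vee\otimes\cL^{1-d_i})$ with the single weight $\binom{d_i}2$.
\end{proposition}

\begin{proof}
A weight $w$ of $H^q(M,\cE)$ satisfies $w_B^+\leqslant w\leqslant w_{B'}^-$ for some fixed components $B,B'$. The integers $c$ are never all zero, since $f_0(1)-f_i(1)=d_i>0$. So for $k=0$, \eqref{eq:key} gives $w_{B'}^-<d_i^2/2<w_B^+$, and no weight can occur. For $k=1$ we have $c(c\mp1)\geqslant0$, so $w_{B'}^-\leqslant\binom{d_i}2\leqslant w_B^+$. This forces $w=\binom{d_i}2$.
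\end{proof}

\begin{proposition}\label{prop:p}
$\cH^{p,q}(1)=0$ unless $p=p_0:=g+d_1-1$.
\end{proposition}

\begin{proof}
At a fixed point, \eqref{eq:dual} and Lemma \ref{lem:norm} give
\[
\wt V_1+\wt V_2=\beta^2,\qquad \wt V_1-\wt V_2=d_2^2-d_1^2-2m(d_2-d_1).
\]
So $\wt V_1=a-m(d_2-d_1)$ with $a=\frac12(\beta^2-d_1^2+d_2^2)$. Two linearizations of a line bundle on a connected projective variety differ by a character. By Lemma \ref{lem:det}(a), we conclude that $\det V_1\cong t^a\cL^{d_2-d_1}$ equivariantly. With $p'=\beta^2-p$, \eqref{eq:dual} now gives
\[
\Lambda^{p'}V_2^\vee\otimes\cL^{1-d_2}\cong t^{a-p'}\,\Lambda^pV_1^\vee\otimes\cL^{1-d_1}.
\]
If this bundle has nonzero cohomology, Proposition \ref{prop:weight} yields $\binom{d_2}2=a-p'+\binom{d_1}2$. Thus $p'=\frac12(\beta^2-d_1+d_2)$, and $p=\frac12(\beta^2+d_1-d_2)=g+d_1-1$.
\end{proof}

\subsection{The remaining fixed components}
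Let $B\subset\Phi$ be a fixed component, so that $f_0=0$. The curve $C_0$ meets $D_i$ only at $z_i$. Hence $\mathbb G_i=\FF|_{B\times D_i}$ is flat with finite support over $B$, and it agrees with the derived restriction. Its pushforward $W_i$ to $B$ is an equivariant vector bundle of rank $d_i$. The affine line $D_i\setminus\{o\}$ has a coordinate $\xi$ of weight $-1$, which acts on $W_i$ by an endomorphism $\xi_W$. On $B\times(D_i\setminus\{o\})$ there is an equivariant resolution
\begin{equation}\label{eq:resolution}
0\to t^{-1}W_i\otimes\OO\xrightarrow{\ \xi-\xi_W\ }W_i\otimes\OO\to\mathbb G_i\to0 .
\end{equation}
In particular $f_i$ is the character of $-t^{-1}W_i$. We have $\Norm{W_i}\geqslant d_i$, with equality if and only if every weight of $W_i$ has multiplicity one.

\begin{lemma}\label{lem:rank}
Let $B\subset\Phi$ be a fixed component, $T=T_M|_B$ and $r_B=\rk T^{\leqslant0}$. Then on $B$,
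\[
\det V_i^{\leqslant0}\cong\det T^{\leqslant0},\qquad \rk V_i^{\leqslant0}=r_B-1+\Norm{W_i}.
\]
Moreover $r_B\leqslant g$, with equality if and only if $\Norm{W_1}=d_1$ and $\Norm{W_2}=d_2$.
\end{lemma}

\begin{proof}
The first two equalities in \eqref{eq:restrict} hold in families. Together with \eqref{eq:resolution}, they give
\[
T-V_i=1+(t-1)\,W_i\otimes W_i^\vee
\]
in the equivariant $K$-theory of $B$. The sum of the parts of nonpositive weight telescopes:
\[
T^{\leqslant0}-V_i^{\leqslant0}=1-\sum_j(W_i)_j\otimes(W_i)_j^\vee\quad\text{in }K(B).
\]
The right side has trivial determinant and rank $1-\Norm{W_i}$. This proves the first two claims. By \eqref{eq:dual}, $\rk V_1^{\leqslant0}+\rk V_2^{\leqslant0}=\beta^2$. Therefore
\[
r_B=1+\tfrac12\bigl(\beta^2-\Norm{W_1}-\Norm{W_2}\bigr),
\]
and the last claim follows.
\end{proof}

Consider the Bia{\l}ynicki-Birula decomposition \cite{BB} of $M$ in which the cell of $B$ has tangent bundle $T^{\leqslant0}$ along $B$. In the corresponding decomposition of $|\beta|$, the cell of $C_0$ is a single point, since all tangent weights at $C_0$ are positive. As $\sigma$ is equivariant, we obtain:
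\begin{equation}\label{eq:cells}
\text{$\Phi$ is the disjoint union of the cells of the fixed components $B\subset\Phi$.}
\end{equation}
The cell of $B$ is irreducible of dimension $r_B$. So $\dim\Phi\leqslant g$, and the number $N$ of $g$-dimensional irreducible components of $\Phi$ is the number of fixed components $B\subset\Phi$ with $r_B=g$.

\begin{proof}[Proof of Theorem \ref{thm:conical}]
By Propositions \ref{prop:weight} and \ref{prop:p}, it remains to compute the part of weight $w=\binom{d_1}2$ in the cohomology of $\cE=\Lambda^{p_0}V^\vee\otimes\cL^{1-d_1}$. We use Theorem \ref{thm:Morse} with the minus sign.

By \eqref{eq:key} we have $w_B^-\leqslant w$, with equality if and only if all coefficients of $f_0$ and $f_1$ lie in $\{0,-1\}$. Since $f_0(1)=m\geqslant0$, this happens if and only if $B\subset\Phi$ and $\Norm{W_1}=d_1$. For all other $B$ we have $(\cK_B^-)_w=0$.

Assume that $B\subset\Phi$ and $\Norm{W_1}=d_1$. Then $\cL|_B$ is trivial. Writing $V^0$ for the weight zero part of $V|_B$, we get
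\[
(\cK_B^-)_w=\det T^-\otimes(\det V^-)^\vee\otimes\Lambda^{p_0-\rk V^-}(V^0)^\vee .
\]
By Lemma \ref{lem:rank}, $\rk V^-+\rk V^0=p_0-(g-r_B)$. If $r_B<g$, the exterior power is zero. If $r_B=g$, it is the top exterior power, and
\[
(\cK_B^-)_w\cong\det T^-\otimes(\det V^{\leqslant0})^\vee\cong\det T^-\otimes(\det T^{\leqslant0})^\vee\cong K_B .
\]
Every $B\subset\Phi$ with $r_B=g$ arises here, again by Lemma \ref{lem:rank}.

By the Bia{\l}ynicki-Birula decomposition, a Tate twist of the Hodge structure $H^*(B,\QQ)$ is a summand of $H^*(M,\QQ)$. So Lemma \ref{lem:det}(b) shows that $H^*(B,K_B)$ is one dimensional and lies in degree $\dim B$. As $\dim B+\rk T^-=r_B=g$, Theorem \ref{thm:Morse} becomes
\[
Ns^g=\sum_qs^q\dim\cH^{p_0,q}(1)+(1+s)R(s).
\]
All coefficients are nonnegative and the left side has at most one term. Hence $R=0$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:P2}}\label{sec:P2}

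Take $S=\PP^2$, with $D_1$ a line and $D_2$ a conic tangent to it at $o$. Then $d_1=d$ and $C_0=dL_\infty$, where $L_\infty=\PP^2\setminus\Af^2$. Theorem \ref{thm:conical} gives part (1) and the vanishing in part (2).

The bundles $V$ and $\cL$ are naturally $\SL_3$-equivariant. Our $\CC^*$-action comes from a noncentral cocharacter of $\SL_3$, and the linearizations used above differ from the natural ones by characters. By Proposition \ref{prop:weight}, this cocharacter acts by scalars on $\cH^{p,q}(1)$. So $\SL_3$ acts trivially.

\subsection{Components of $\Phi$}
Let $\cA_{d,\chi}$ be the set of $e=(e_1,\dots,e_d)\in\ZZ^d$ such that
\[
\sum_{i=1}^de_i=\chi,\qquad e_{i+1}\geqslant e_i-1\quad\text{and}\quad e_1+\dots+e_i>\frac{i\chi}d\qquad(1\leqslant i<d).
\]

\begin{lemma}[cf.\ {\cite[Thm.~6.2]{Hit}}]\label{lem:components}
The number $N$ of $g$-dimensional irreducible components of $\Phi$ is $|\cA_{d,\chi}|$.
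\end{lemma}

\begin{proof}
In this proof we let $\CC^*$ act with weight one on both $x$ and $y$. The tangent weights of $|\beta|$ at $C_0$ are still positive, so \eqref{eq:cells} still holds.

Let $\rho\colon\PP^2\setminus\{o\}=\Tot\OO_{L_\infty}(1)\to L_\infty$ be the projection. A fixed sheaf $F\in\Phi$ is given by the graded vector bundle $E=\rho_*F=\bigoplus_jE_j$ of rank $d$, together with maps $E_j\to E_{j-1}(1)$. Put $Q=E\otimes E^\vee$ and $b=\rk Q_0=\sum_j(\rk E_j)^2$. The resolution $0\to t^{-1}\rho^*E(-1)\to\rho^*E\to F\to0$ gives $T=1-\chi(Q)+t\,\chi(Q(1))$. Since $\deg Q_0=0$, we get
\[
\rk T^{\leqslant0}=1-\chi(Q_0)+\sum_{j<0}\rk Q_j=1-b+\frac{d^2-b}2=g-\frac32(b-d).
\]
So $N$ is the number of fixed components in $\Phi$ on which all $E_j$ have rank at most one.

A stable sheaf is indecomposable. On such a component, $F$ is therefore a chain of line bundles $\OO(e_1-1),\dots,\OO(e_d-1)$ with nonzero maps $\OO(e_i-1)\to\OO(e_{i+1})$. Such maps exist if and only if $e_{i+1}\geqslant e_i-1$. The saturated subsheaves of $F$ are the tails of the chain, so stability means that $e_1+\dots+e_i>i\chi/d$ for $1\leqslant i<d$. The sequence $e$ is locally constant, and the chains with given $e$ form a connected family. Hence these fixed components are indexed by $\cA_{d,\chi}$.
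\end{proof}

\begin{lemma}[{\cite[Thm.~7.1]{Re}}]\label{lem:count}
We have $|\cA_{d,\chi}|=(-1)^dn_{0,d}>0$.
\end{lemma}

\begin{proof}
Let $\widetilde\cA$ be the set of $e\in\ZZ^{\ZZ/d}$ with sum $\chi$ and $e_{i+1}\geqslant e_i-1$ for all $i\in\ZZ/d$. It is nonempty, as one can take all entries in $\{\lfloor\chi/d\rfloor,\lceil\chi/d\rceil\}$. It contains $\cA_{d,\chi}$, because $e_1\geqslant\chi/d\geqslant e_d$ on $\cA_{d,\chi}$. The $d$ numbers $e_1+\dots+e_i-i\chi/d$ are distinct modulo $\ZZ$. So exactly one of the $d$ rotations of $e\in\widetilde\cA$ lies in $\cA_{d,\chi}$, namely the one starting after the smallest of these numbers. Thus $|\widetilde\cA|=d\,|\cA_{d,\chi}|$.

Put $m_i=e_{i+1}-e_i+1$. Then $\sum_{i=1}^di(m_i-1)=de_1-\chi$. So $\widetilde\cA$ is in bijection with the set of $(m_i)\in\ZZ_{\geqslant0}^d$ such that $\sum m_i=d$ and $\chi+\sum i(m_i-1)\equiv0\pmod d$. Therefore
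\[
|\cA_{d,\chi}|=\frac1{d^2}\sum_{\zeta^d=1}\zeta^{\chi-d(d+1)/2}\;[u^d]\prod_{i=1}^d\frac1{1-\zeta^iu}.
\]
If $\zeta$ has order $r$, the product is $(1-u^r)^{-d/r}$ and $\zeta^{d(d+1)/2}=(-1)^{d+d/r}$. The sum of $\zeta^\chi$ over all $\zeta$ of order $r$ is $\mu(r)$. We obtain
\[
|\cA_{d,\chi}|=\frac1{d^2}\sum_{r\mid d}\mu(r)(-1)^{d+d/r}\binom{2d/r-1}{d/r}.
\]
This equals $(-1)^dn_{0,d}$ by the formula for $n_{0,d}$ in \eqref{eq:Cao}, which is due to \cite[\S3.2]{KP}.
\end{proof}

Theorem \ref{thm:conical} and the two lemmas prove part (2) of Theorem \ref{thm:P2}.

\subsection{Cancellation for $|k|\geqslant2$}
Let $\TT\subset\SL_3$ be a maximal torus preserving the line $D_1$. Let $z,z'$ be its fixed points on $D_1$, and let $\nu$ be the cotangent character of $D_1$ at $z$. As before, $\FF$ is $\TT$-equivariant. We linearize $V$ through $\OO(-D_1)\subset\OO$, and $\cL$ as $\det\FF|_{M\times z'}$. The next lemma is the localization argument of \cite[\S2]{Cao2}, carried out in $K$-theory.

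\begin{lemma}\label{lem:character}
For every $k\in\ZZ$ we have, as virtual $\TT$-modules,
\[
\sum_{p,q}(-1)^{p+q}\cH^{p,q}(k)=(-1)^{d-1}N\,\nu^{-\binom d2}\,\frac{1-\nu^{kd}}{1-\nu^d}.
\]
\end{lemma}

\begin{proof}
Let $F$ lie on a $\TT$-fixed component $B$, and let $P,P'$ be the classes of its derived fibers at $z,z'$. As in \eqref{eq:restrict},
\[
T-V=1-\frac{PP^\vee}{1-\nu}-\frac{P'P'^\vee}{1-\nu^{-1}} .
\]
Let $V^0$ be the fixed part of $V|_B$. Adding this identity to its dual and taking invariants gives
\[
\rk V^0-\dim B=\tfrac12\bigl(\Norm P+\Norm{P'}\bigr)-1 ,
\]
where $\Norm{\,\cdot\,}$ again denotes the sum of the squares of the coefficients. The contribution of $B$ to the fixed point formula contains the factor $e(V^0)$, so it vanishes unless $\Norm P+\Norm{P'}\leqslant2$. Both $P$ and $P'$ have rank zero, and $\det P=\nu^{-d}\det P'$. So only two cases remain, with $\eta$ some character:
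\[
(P,P')=\bigl(\eta(1-\nu^d),\,0\bigr)\qquad\text{or}\qquad(P,P')=\bigl(0,\,\eta(1-\nu^{-d})\bigr).
\]
In both cases $\rk V^0=\dim B$. In the first case $\cL|_F=1$ and $T-V=\sum_{j=1}^d\nu^{-j}-\sum_{j=1}^{d-1}\nu^j$. So $B$ contributes $\int_Be(V^0)$ times
\[
\frac{\prod_{j=1}^{d-1}(1-\nu^{-j})}{\prod_{j=1}^d(1-\nu^j)}=\frac{(-1)^{d-1}\nu^{-\binom d2}}{1-\nu^d}.
\]
In the second case $\nu$ is replaced by $\nu^{-1}$, and there is a further factor $\cL^{k-d}|_F=\nu^{d(k-d)}$. The total is
\[
(-1)^{d-1}\nu^{-\binom d2}\,\frac{N'-N''\nu^{kd}}{1-\nu^d},
\]
with integers $N',N''$ independent of $k$. There is no pole at $\nu=1$, so $N'=N''$. The case $k=1$ and part (2) of Theorem \ref{thm:P2} give $N'=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P2}(3)]
Suppose that $p+q$ has the same parity for all nonzero groups $\cH^{p,q}(k)$. By Lemma \ref{lem:character}, the one dimensional torus $\TT'=\ker\nu$ then acts trivially on each of them.

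Our linearization of $\Lambda^pV^\vee\otimes\cL^{k-d}$ differs from the $\SL_3$-linearization by a character $\theta\epsilon^p$. Here $\theta$ is independent of $p$, and $\epsilon^{-1}$ is the character of the linear equation of $D_1$, which is nontrivial on $\TT'$. So $\TT'$ acts by scalars on the $\SL_3$-module $\cH^{p,q}(k)$, and this module is trivial. Consequently $\TT$ acts on $\cH^{p,q}(k)$, in our linearization, through the character $\theta\epsilon^p$. This character is trivial on $\TT'$ for at most one $p$. Hence the left side of Lemma \ref{lem:character} is a multiple of a single character. The right side involves $|k|$ distinct characters, because $N>0$. Thus $|k|\leqslant1$.
\end{proof}

\section{Proof of Theorem \ref{thm:dP}}\label{sec:dP}

\begin{proposition}\label{prop:degeneration}
Let $(S,D_1,D_2)$ be a nef triple with $S$ del Pezzo, and let $A$ be ample on $S$. There is a smooth projective family $\cS\to\Af^1$, whose fibers over $\Af^1\setminus\{0\}$ are isomorphic to $S$, with the following properties. Restriction identifies $\Pic\cS$ with $\Pic S$ and with $\Pic S_0$, where $S_0$ is the fiber over $0$. The classes of $D_1,D_2$ are those of a conical triple on $S_0$. The class $A$ is nef on $S_0$.
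\end{proposition}

\begin{proof}
We first ignore $A$. Suppose that $S\neq\PP^1\times\PP^1$, and choose a blow-down $S\to\PP^2$ with exceptional curves $E_j$. The numbers $E_j\cdot D_1$ and $E_j\cdot D_2$ are nonnegative with sum one. So the images of $D_1,D_2$ are smooth curves of total degree three. By symmetry we may assume that $D_1$ maps to a line and $D_2$ to a conic. Since $D_i^2\geqslant0$, at most one $E_j$ meets $D_1$ and at most four meet $D_2$. Complete the centers of the blow-up to five points $x_0,\dots,x_4$, no three collinear, so that an $E_j$ meeting $D_1$ lies over $x_0$ and the others lie over some of $x_1,\dots,x_4$.

A general conic $\Gamma_2$ through $x_1,\dots,x_4$ is smooth, avoids $x_0$, and is not tangent at $x_j$ to the line $x_0x_j$ for any $j$. Let $\Gamma_1$ be a tangent line of $\Gamma_2$ through $x_0$, and let $o$ be the point of contact. Then $o$ is none of the $x_j$, and the strict transforms of $\Gamma_1,\Gamma_2$ in $S$ have the classes of $D_1,D_2$. The triple $(\PP^2,\Gamma_1,\Gamma_2)$ is conical, and $\CC^*$ scales the two affine lines $\Gamma_i\setminus\{o\}$ with the same weight.

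For each center $x_j\in\Gamma_i\setminus\{o\}$, scaling towards $z_i$ gives a section $s\mapsto sx_j$ of $\Gamma_i\times\Af^1\to\Af^1$. Blow up $\PP^2\times\Af^1$ along these sections one after another, each time viewing the section inside the strict transform of $\Gamma_i\times\Af^1$. This gives a smooth projective family $\cS$, which the $\CC^*$-action trivializes over $s\neq0$. The fiber $S_0$ is obtained from $\PP^2$ by repeatedly blowing up fixed points outside $\Af^2$, each lying on exactly one of the two strict transforms. So these strict transforms make $S_0$ a conical triple, with the required classes.

If $S=\PP^1\times\PP^1$, then up to symmetry the bidegrees of $D_1,D_2$ are $(0,1),(2,1)$ or $(1,1),(1,1)$. In the first case we take the constant family, with the closures of $\{y=0\}$ and $\{y=x^2\}$. In the second case we take the usual degeneration to the Hirzebruch surface $\mathbf F_2$, with the sections $y=0$ and $y=x^2$ of $\Tot\OO_{\PP^1}(2)\subset\mathbf F_2$.

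It remains to make $A$ nef on $S_0$. Let $C\subset S_0$ be an irreducible curve. If $K_{S_0}\cdot C<0$, adjunction gives $\chi(\OO(C))\geqslant1$. Then the class of $C$ is effective on $S$, and $A\cdot C>0$. Otherwise $C$ is a $(-2)$-curve, orthogonal to $D_1$ and $D_2$. The classes of the $(-2)$-curves form a set $\Delta$ of simple roots of a finite root system. So there is an element $w$ of its Weyl group with $A\cdot w(\alpha)\geqslant0$ for all $\alpha\in\Delta$. Note that $w$ fixes $K_S$, $D_1$ and $D_2$.

If $S\neq\PP^1\times\PP^1$, the classes $w(E_j)$ are represented by disjoint $(-1)$-curves, because $S$ is del Pezzo. They define another blow-down to $\PP^2$, with the same intersection numbers with $D_1$ and $D_2$. The surface $S_0$, together with its exceptional classes, depends only on these numbers and on the order of the blow-ups. So repeating the construction with the new blow-down replaces $\Delta$ by $w(\Delta)$, and $A$ becomes nef. For $\PP^1\times\PP^1$, either $w=1$ or $w$ is induced by exchanging the factors, and the same conclusion holds.
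\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dP}]
Tensoring sheaves with $A$ preserves stability, $V$ and $\cL$, so we may assume that $\chi>0$. Take $\cS$ as in Proposition \ref{prop:degeneration}, and let $A_1$ be relatively ample on it. Put $A'=lA+\chi A_1$ with $l\gg0$ and $l\equiv1\pmod\chi$. Then $A'$ is ample on every fiber, and $A'\cdot\beta$ is prime to $\chi$.

On $S$, the classes $A$ and $A'$ define the same stable sheaves. Indeed, a pure sheaf $F$ is $A$-stable if and only if
\[
\chi(F')<\chi\cdot\frac{A\cdot c_1(F')}{A\cdot\beta}
\]
for all saturated subsheaves $0\neq F'\subsetneq F$. Only finitely many classes $c_1(F')$ occur, and for none of them is the right side an integer. So the condition is unchanged when $A$ is replaced by the nearby class $A'/l$.

Let $\mathcal M\to\Af^1$ be the relative moduli space of $A'$-stable sheaves with invariants $(\beta,\chi)$ on the fibers of $\cS$. By coprimality it is projective and has a universal sheaf \cite[Ch.~4]{HL}. It is smooth over $\Af^1$, because the obstructions lie in the groups $\Ext^2(F,F)$, which vanish by Lemma \ref{lem:smooth}. By the same lemma, the bundles $V$ and $\cL$ on the fibers are restrictions of vector bundles on $\mathcal M$.

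Theorem \ref{thm:conical} applies to the fiber over $0$. By upper semicontinuity, its vanishing statements hold for the general fiber, which is $M$. Finally, Lemma \ref{lem:RR} with $k=1$ gives
\[
(-1)^{d_1-1}\dim\cH^{g+d_1-1,\,g}(1)=(-1)^{d_2-1}\langle\tau_0(\pt)\rangle^{\DT_4}_{\beta,\chi},
\]
and $d_1+d_2=-K_S\cdot\beta$.
\end{proof}

Euler characteristics are constant in the family $\mathcal M$. So the dimension in Theorem \ref{thm:dP} is also the number of $g$-dimensional irreducible components of the fiber $\Phi$ for the polarized surface $(S_0,A')$.

\end{document}
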